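# A short proof of the Durrett–Yao block theorem for the symbiotic contact process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durrett and Yao proved a finite space-time criterion for survival of the symbiotic contact process when each species alone is subcritical, and deduced that the phase transition is continuous. We give a short proof of a slightly stronger criterion. Their counting arguments are replaced by two estimates that are uniform in the initial configuration, and can therefore be iterated by the Markov property. We also give the deduction of continuity in full.

## 1. Introduction

The symbiotic contact process [10] has two species, $A$ and $B$, on $\mathbb Z^d$, $d\ge1$. A site holds at most one particle of each species, and a site holding both is a *pair*. Each particle gives birth onto each neighbouring site at rate $\lambda/2d$, where $\lambda>0$. It dies at rate $1$ if it is alone at its site, and at rate $\mu\in[0,1]$ if it belongs to a pair.

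Let $\theta=\theta(\lambda,\mu)$ be the probability that both species survive forever, starting from one pair, and let $\lambda_c(\mu)=\inf\{\lambda:\theta>0\}$. Then $\lambda_c(1)$ is the critical value of the ordinary contact process.

Write $\Lambda_r=[-r,r]^d\cap\mathbb Z^d$. Given $n$, there is a *seed at $x$* if every site of $x+\Lambda_n$ is a pair. To *restrict* the process to a set is to suppress all particles outside that set.

Start from a seed at the origin and restrict the process to $\Lambda_{(1+\delta)r}$. For a closed orthant $O$ and $1\le i\le d$, define the events

- $\mathrm{Top}(O)$: there is a seed at some $x\in O$ at some time in $[T,(1+\delta)T]$;
- $\mathrm{Side}(O,i)$: there is a seed at some $x\in O$ with $|x_i|\ge r$ at some time in $[0,(1+\delta)T]$.

**Theorem 1.** *Suppose that $\lambda<\lambda_c(1)$ and $\theta(\lambda,\mu)>0$. For every $\varepsilon>0$ there is an $n$ with the following property. For every $\delta\in(0,1]$ and all sufficiently large $r$, there is a $T>0$ such that each event $\mathrm{Top}(O)$ and $\mathrm{Side}(O,i)$ has probability greater than $1-\varepsilon$.*

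**Corollary 2.** *If $0<\lambda_c(\mu)<\lambda_c(1)$, then $\theta(\lambda_c(\mu),\mu)=0$, and $\theta(\cdot,\mu)$ is continuous at $\lambda_c(\mu)$.*

### Previous results

Bezuidenhout and Grimmett [2] proved the corresponding results for the contact process; see also [9]. Bezuidenhout and Gray [1] treated attractive spin systems that survive from a single particle. That hypothesis fails here, because one species cannot produce the other. It also fails for the one-dimensional $k$-creation process, which Durrett [4] recently treated by adapting [9].

For the symbiotic process, the only proof we know is that of Durrett and Yao [5, Theorem 1.2]. Under the hypotheses of Theorem 1, they find $a=a(\lambda)$ and $n,L,T$ such that the process restricted to $\Lambda_{(a+1/2)L}$ has each of the following with probability at least $1-\varepsilon$:

- a seed at some time in $[T,1.01T]$;
- for a given $i$ and sign, a seed at some $x$ with $\pm x_i\ge L/2$ by time $1.1T$.

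For extinction at criticality they then refer to the renormalization in [9].

### What is new

Taking $r=L/2$ and $\delta=\min(2a,0.01)$ in Theorem 1 gives their theorem, for every $a>0$ and all large $L$. The main contribution, however, is the proof in Sections 2–4. It rests on three points.

1. The process is a union of ordinary subcritical clusters: one for each initial particle, and one for each occasion on which symbiosis prevents a death.
2. Survival itself implies that a pair travels distance $r$ in linear time with probability $e^{-o(r)}$. A first-moment bound then shows that the clusters cannot run far ahead of the pairs.
3. Hence every long time interval and every wide spatial shell gives a fresh chance to make a seed, whatever the current configuration.

This removes the main technical parts of [5]: the counts of separated space-time pairs, their comparison with the number of particles leaving the box, the upper bound on $T$ with its two-scenario analysis, the tuning of $a$, and the search algorithm for seeds.

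We keep from [5] the idea of comparing the spread of pairs with the exponential decay of a single species. The choice of $T$ as a quantile, the square-root trick and the steering in Section 5 come from [2]. Like [5], we assume $\lambda<\lambda_c(1)$. An independent appendix treats the estimate $\lambda_c(\mu)\asymp\sqrt\mu$ of [5]. We do not consider the model with diffusion.

## 2. Preliminaries

We use the usual graphical construction. Each species has its own independent Poisson processes:

- *arrows* from each site to each neighbour, at rate $\lambda/2d$, along which that species gives birth;
- *hard marks* at each site, at rate $\mu$, which kill that species;
- *soft marks* at each site, at rate $1-\mu$, which kill that species unless the site is a pair.

Let $(\mathcal F_t)$ be the resulting filtration. The process increases if we add initial particles, add arrows, remove marks, or enlarge the set to which it is restricted. Initial configurations are always finite, and the process *dies out* if it becomes empty. In Sections 2–4 we assume $\lambda<\lambda_c(1)$ and $\theta>0$.

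The *cluster* of a particle at $(x,t)$ is the space-time set occupied by the ordinary contact process started from it. This process uses the arrows of the particle's species after time $t$, and treats all marks of that species after time $t$ as lethal.

We quote two standard results.

**Exponential decay** ([3]; [9, Part I, Section 2]). Since $\lambda<\lambda_c(1)$, there are $C,c>0$ such that
$$
P\big(\text{the cluster of }(x,t)\text{ is not contained in }(x+\Lambda_s)\times[t,t+s)\big)\le Ce^{-cs}\qquad(s>0).\tag{1}
$$

**Harris–FKG inequality** [6, Theorem 20.4]. Two events that are increasing in the arrows and decreasing in the marks are positively correlated, and so are their complements.

We also use three elementary observations.

**(a) Rescues.** A *rescue* is a soft mark that falls on a pair. *Every particle lies in the cluster of an initial particle or of a previously rescued particle.* To see this, trace its ancestral line back to the latest mark of its species on that line, or to time $0$ if there is none. The line survived that mark, so the mark was a rescue.

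**(b) A pair can make a seed.** If there is a pair at $x$, then with conditional probability at least $p=p(n)>0$ there is a seed at $x$ one time unit later. It suffices that no marks fall in $x+\Lambda_n$, and that arrows of both species appear in the right order along a spanning tree of this box.

**(c) Bounded speed.** Let $\tau_r$ be the first time a particle lies outside $\Lambda_r$. For each $\gamma>0$, uniformly over initial configurations in $\Lambda_r$,
$$
P\big(\tau_{(1+\gamma)r}\le\sqrt r\,\big)\to0\qquad(r\to\infty).\tag{2}
$$
Indeed, this event requires a time-ordered chain of $m=\lceil\gamma r\rceil$ arrows of one species, starting in $\Lambda_r$ and completed by time $\sqrt r$. The expected number of such chains is $2|\Lambda_r|(\lambda\sqrt r)^m/m!$, which tends to $0$.

## 3. Two restart lemmas

Both lemmas concern the unrestricted process.

**Lemma 3 (time).** *From any configuration in $\Lambda_R$, the probability that by time $s+1$ the process has died out or has contained a seed is at least*
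$$
p\,\big(1-2|\Lambda_R|Ce^{-cs}\big).
$$
*Moreover, almost surely, either the process dies out or pairs appear arbitrarily far from the origin.*

*Proof.* There are no rescues before the first pair appears. So by (a) and (1), with probability at least $1-2|\Lambda_R|Ce^{-cs}$, the process dies out or contains a pair by time $s$. Applying (b) at the time of the first pair gives the bound.

Let $E_n$ be the event that the process dies out or ever contains a seed of radius $n$. Letting $s\to\infty$ and using the Markov property gives $P(E_n\mid\mathcal F_t)\ge p(n)$ for all $t$. By Lévy's zero-one law, $P(E_n)=1$. This holds for every $n$, which proves the last assertion. ∎

**Lemma 4 (space).** *Fix $n$ and $\gamma>0$. For all large $r$ and every initial configuration in $\Lambda_r$,*
$$
P\big(\tau_{(1+\gamma)r}<\infty,\text{ and before this time there is no seed at any }x\notin\Lambda_r\big)\le1-p/2.
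$$

*Proof.* Let $\alpha\le\infty$ be the first time there is a pair outside $\Lambda_r$. Let $V$ be the total amount of time before $\alpha$ during which a pair is present. All the estimates below are uniform in the initial configuration.

*Step 1: a bound on $EV$.* Put $q=\theta/4d$, and fix an integer $k$ so large that
$$
\frac3k\log\frac1q<\frac{c\gamma}2.\tag{3}
$$
By Lemma 3 and symmetry, a pair at the origin eventually produces a pair in $\{x_1\ge k\}$ with probability at least $\theta/2d$. Hence there is a finite $t_k$ such that it does so by time $t_k$ with probability at least $q$.

Repeat this $m=\lceil3r/k\rceil$ times, using monotonicity and the strong Markov property. We find that any pair in $\Lambda_r$ produces a pair outside $\Lambda_r$ within time $mt_k$ with probability at least $q^m$.

Now begin an *attempt*, of duration $mt_k$, whenever a pair is present and no attempt is running. Each attempt begun before $\alpha$ contains $\alpha$ with conditional probability at least $q^m$. The expected number of these attempts is therefore at most $q^{-m}$. They cover all the times counted by $V$, so
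$$
EV\le mt_kq^{-m}.
$$

*Step 2: no particle gets far ahead.* Before $\alpha$, all rescues take place in $\Lambda_r$. They occur only while a pair is present, and then at rate at most $2|\Lambda_r|$. So the expected number of initial particles and rescues before $\alpha$ is at most $2|\Lambda_r|(1+EV)$.

By the strong Markov property, the cluster of each rescued particle satisfies (1) conditionally on the past at its rescue. Let $G\in\mathcal F_\alpha$ be the event that the process lies in $\Lambda_{(1+\gamma/2)r}$ at all times $t\le\alpha$. By (a) and a union bound,
$$
P(G^c)\le2|\Lambda_r|\,\big(1+mt_kq^{-m}\big)\,Ce^{-c\gamma r/2}.
$$
By (3), this tends to $0$ as $r\to\infty$.

*Step 3: making the seed.* On $G\cap\{\alpha=\infty\}$ we have $\tau_{(1+\gamma)r}=\infty$. On $G\cap\{\alpha<\infty\}$, apply (b) and (2) at time $\alpha$. With conditional probability at least $p-o(1)$, there is a seed at a site outside $\Lambda_r$ at time $\alpha+1$, and $\alpha+1<\tau_{(1+\gamma)r}$. Thus the event in the lemma has probability at most $1-p+o(1)$. ∎

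## 4. Proof of Theorem 1

Choose $\eta\in(0,1/2)$ with $(2\eta)^{1/(d2^d)}<\varepsilon$.

**Choice of $n$.** Consider the event that, for some $x\in\mathbb Z^d$, the process started from one pair at $x$ survives. It is translation invariant and has positive probability, so it has probability $1$ by ergodicity. By monotonicity, we can fix $n$ such that the process started from a seed at the origin satisfies
$$
P(\text{dies out})<\eta^2.
$$
We use this initial configuration from now on. Fix an integer $K$ with $(1-p/2)^K<\eta^2$.

**Choice of $T$.** Let $r$ be large, $R=(1+\delta)r$ and $\tau=\tau_R$. Before $\tau$, the process agrees with the process restricted to $\Lambda_R$.

The function $t\mapsto P(\tau>t)$ is continuous, because almost surely no arrow occurs at a given time. It equals $1$ at $t=0$, and by Lemma 3 its limit is at most $P(\text{dies out})<\eta$. So we can choose $T$ with
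$$
P\big(\tau>(1+\delta)T\big)=\eta.\tag{4}
$$
By (2), $T\ge\sqrt r/2$ when $r$ is large.

Let $\mathrm{Top}=\bigcup_O\mathrm{Top}(O)$ and $\mathrm{Side}=\bigcup_{O,i}\mathrm{Side}(O,i)$.

**The top.** Divide $[T,(1+\delta)T]$ into $K$ equal intervals. Each has length at least $\delta\sqrt r/2K$. By Lemma 3, for large $r$, an interval that begins with a configuration in $\Lambda_R$ sees extinction or a seed with conditional probability at least $p/2$. Hence
$$
P\big(\mathrm{Top}^c,\ \tau>(1+\delta)T\big)\le P(\text{dies out})+(1-p/2)^K<2\eta^2.
$$
By Harris–FKG and (4), the left side is at least $\eta\,P(\mathrm{Top}^c)$. So $P(\mathrm{Top}^c)<2\eta$.

**The sides.** Define $\gamma>0$ by $(1+2\gamma)^K=1+\delta$, and put $r_j=(1+2\gamma)^jr$. When the process first leaves $\Lambda_{(1+\gamma)r_j}$, it lies in $\Lambda_{(1+\gamma)r_j+1}\subset\Lambda_{r_{j+1}}$. We can therefore apply Lemma 4 successively with $r_0,\dots,r_{K-1}$, restarting at these exit times. This gives
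$$
P\big(\tau<\infty,\text{ and before }\tau\text{ there is no seed at any }x\notin\Lambda_r\big)\le(1-p/2)^K<\eta^2.
$$
Together with (4), this yields $P(\mathrm{Side}^c)<\eta+\eta^2<2\eta$.

**Directions.** By symmetry, the $d2^d$ events $\mathrm{Side}(O,i)$ have equal probabilities, and so do the $2^d$ events $\mathrm{Top}(O)$. By Harris–FKG,
$$
P\big(\mathrm{Side}(O,i)^c\big)^{d2^d}\le P(\mathrm{Side}^c)<2\eta,
\qquad
P\big(\mathrm{Top}(O)^c\big)^{2^d}\le P(\mathrm{Top}^c)<2\eta.
$$
The choice of $\eta$ completes the proof. ∎

## 5. Extinction at criticality

For completeness we include the renormalization that [5] leaves to [9]. We arrange it so that the blocks are disjoint. The only further input is that independent oriented site percolation on $\{(j,m):m\ge0,\ j+m\text{ even}\}$ percolates when its density exceeds $3/4$ [7].

**Proposition 5.** *Let $\lambda>0$ and $\mu\in[0,1]$. Suppose that, for $\delta=1$, some integers $n,r\ge1$ and some $T>0$, every event $\mathrm{Top}(O)$ and $\mathrm{Side}(O,i)$ has probability greater than $1-10^{-5}$. Then $\theta>0$.*

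*Proof.* **Moves.** Suppose there is a seed at $x$ at a stopping time. A *top move* or *side move* toward a site $z$ uses the translate of $\mathrm{Top}(O)$ or $\mathrm{Side}(O,1)$ to this space-time point, where $O$ contains $z-x$. The move ends when the required seed first appears, with ties broken by a fixed rule.

A move fails with conditional probability less than $10^{-5}$. It takes place in $x+\Lambda_{2r}$ and lasts at most $2T$. Each coordinate of the seed that was within $2r$ of the corresponding coordinate of $z$ remains so.

**Blocks.** Put $z_j=(10rj,0,\dots,0)$, $U_j=z_j+\Lambda_{4r}$ and $S=22T$. Let $D_j$ be the smallest box containing $U_j\cup U_{j+1}$. Boxes $D_j$ whose indices have the same parity are disjoint.

Call a configuration *ready at $j$* if the process started from it and restricted to $U_j$ has, with probability at least $0.99$, a seed at a site of $z_j+\Lambda_{2r}$ by time $2T$. This property is increasing in the configuration.

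*Claim.* If the initial configuration is ready at $j$ or at $j+1$, then with probability at least $0.9$ the state $\zeta$ at time $S$ of the process restricted to $D_j$ is ready at both.

To prove the claim, let $F$ be the event that the seed promised by readiness appears. Then $P(F)\ge0.99$ and $F\in\mathcal F_S$. Fix $\ell\in\{j,j+1\}$.

Starting from the first such seed, make side moves toward $z_\ell$ until the seed is at a site of $z_\ell+\Lambda_{2r}$. The distance in the first coordinate is initially at most $12r$, and each move reduces it by at least $r$. So at most $10$ moves are needed, and they end by time $2T+20T=S$. Then make top moves toward $z_\ell$ until the time exceeds $S$. At most $23$ are needed.

All these moves take place in $D_j$. The last one takes place in $U_\ell$, begins by time $S$, and ends in $(S,S+2T]$.

Let $g(\zeta)$ be the probability that the process started from $\zeta$ and restricted to $U_\ell$ has no seed at a site of $z_\ell+\Lambda_{2r}$ by time $2T$. By monotonicity and the Markov property at time $S$,
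$$
E[g(\zeta);F]\le33\cdot10^{-5}.
$$
By Markov's inequality, $P(F,\ \zeta\text{ is not ready at }\ell)\le0.033$. Since $0.01+2\cdot0.033<0.1$, the claim follows.

**Percolation.** Start the unrestricted process from a seed at the origin. For $j+m$ even, call $(j,m)$ *active* if the configuration at time $mS$ is ready at $j$ or at $j+1$. Call an active site *open* if the process, restricted to $D_j$ from time $mS$ on, is ready at both at time $(m+1)S$. Declare inactive sites open.

Given $\mathcal F_{mS}$, the sites of row $m$ are open independently, each with probability at least $0.9$. So the open sites dominate independent percolation of density $0.9$.

The site $(0,0)$ is active, and an active open site $(j,m)$ makes both $(j\pm1,m+1)$ active. With positive probability every row therefore has an active site, and then both species survive. By (b), $\theta>0$. ∎

*Proof of Corollary 2.* Suppose that $\theta>0$ at $\lambda=\lambda_c(\mu)$. By Theorem 1, the hypothesis of Proposition 5 holds. That hypothesis consists of finitely many strict inequalities for probabilities concerning a finite Markov chain in bounded time. These probabilities are continuous in $\lambda$. So $\theta>0$ for some $\lambda<\lambda_c(\mu)$, a contradiction.

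Finally, $\theta(\cdot,\mu)$ is the infimum over $t$ of the continuous functions $\lambda\mapsto P(\text{both species are present at time }t)$. It is thus upper semicontinuous, and hence continuous wherever it vanishes. ∎

## Appendix. The size of the critical value

Nothing above uses this appendix. It streamlines the supermartingale and block arguments of [5, Section 3]. Since $\lambda_c(1)\ge1$, it shows that Corollary 2 applies whenever $0<\mu<(40d)^{-2}$.

**Proposition 6.** *For $0<\mu\le1$ we have $\sqrt\mu-\mu/2\le\lambda_c(\mu)\le\lambda_c(1)$. If $\mu\le1/1600$, then also $\lambda_c(\mu)\le40d\sqrt\mu$.*

The lower bound improves the bound $\sqrt{\mu/2}-\mu/4$ of [5, Theorem 1.1]. The upper bounds are the same as there.

*Proof.* Monotonicity gives $\lambda_c(\mu)\le\lambda_c(1)$.

*Lower bound.* Let $\lambda=\sqrt\mu-\mu/2$. Give weight $1$ to each pair and weight $\lambda$ to each singly occupied site. A singly occupied site affects the total weight by dying, by giving birth onto an empty site, or by receiving a partner. Its contribution to the drift is at most
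$$
-\lambda+\lambda^2+\lambda(1-\lambda)=0.
$$
A pair affects it by losing a particle or by giving birth onto an empty site, and contributes at most
$$
-2\mu(1-\lambda)+2\lambda^2=-\mu^2/2.
$$
So the total weight is a nonnegative supermartingale, and it converges. Every transition changes it by $\pm\lambda$ or $\pm(1-\lambda)$. Hence there are finitely many transitions, and the process dies out.

*Upper bound.* Let $b=\lambda/2d=20\sqrt\mu\le1/2$ and $T=1/(40\mu)$, and work on a coordinate axis. Ignoring hard marks, consider an empty site fed by one permanent neighbouring pair. Its number of particles jumps $0\to1$ at rate $2b$, $1\to0$ at rate $1-\mu$, and $1\to2$ at rate $b$. The mean time for it to become a pair is
$$
\frac{1-\mu+3b}{2b^2}\le\frac1{320\mu}=\frac T8.
$$

Call $(0,0)$ *wet* if no hard mark falls at $0$ during $[0,T]$. For $m\ge1$, call $(x,m)$ wet if the following conditions hold:

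- one of $(x\pm1,m-1)$ is wet (we use the left one if both are);
- the chain above, run at $x$ from time $(m-1)T$ and fed by that neighbour, reaches $2$ by time $mT$;
- no hard mark falls at $x$ during $((m-1)T,(m+1)T]$.

Start from a pair at $0$. By induction, if $(x,m)$ is wet then $x$ is a pair throughout $[mT,(m+1)T]$. For distinct $(x,m)$ with $x+m$ even, the last two conditions use disjoint parts of the graphical construction. They fail with total probability at most $1/8+4\mu T=0.225<1/4$. By [7], $\theta>0$. ∎

**Remark.** For $d=1$, Theorem 1.1 of [5] also asserts that $\lambda_c(\mu)\ge\sqrt{8\mu-4\mu^2}$. We do not claim this bound. Its derivation in [5, Section 3.3] gives the maximum of the two right edges the drift $\lambda-2\mu$ when the edges coincide. A single death does not move that maximum, so the drift is $\lambda$, and the corrected calculation yields $2\sqrt\mu$.

The following sketch indicates why the stated constant cannot be recovered. Let $b=\lambda/2$, $b^2=1.95\mu$ and $\mu\to0$, in a fixed finite interval. Start from a configuration consisting only of pairs. An empty site with $k$ occupied neighbours becomes a pair at effective rate $2k^2b^2+O(b^3)$, and a pair is removed at effective rate $2\mu+O(b^3)$. All other passages between such configurations have rate $O(b^3)$, and the fraction of time spent outside them is $O(b)$.

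On the time scale $1/2\mu$, the set of pairs therefore converges to the system with death rate $1$ and birth rate $1.95k^2$. This system dominates the contact process with rate $1.95$ per neighbour. The latter is supercritical by [8], and so satisfies the top and side conditions by [9, Part I, Theorem 2.12]. Passing these conditions to small $\mu$ and applying Proposition 5 gives $\lambda_c(\mu)\le\sqrt{7.8\mu}$.

## References

1. C. Bezuidenhout and L. Gray, Critical attractive spin systems, *Ann. Probab.* 22 (1994), 1160–1194.
2. C. Bezuidenhout and G. Grimmett, The critical contact process dies out, *Ann. Probab.* 18 (1990), 1462–1482.
3. C. Bezuidenhout and G. Grimmett, Exponential decay for subcritical contact and percolation processes, *Ann. Probab.* 19 (1991), 984–1009.
4. R. Durrett, Continuous phase transitions in the $k$-creation process without stirring in $d=1$, arXiv:2609.35320 (2026).
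5. R. Durrett and D. Yao, The symbiotic contact process, *Electron. J. Probab.* 25 (2020); arXiv:1904.02213.
6. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
7. T. M. Liggett, Survival of discrete time growth models, with applications to oriented percolation, *Ann. Appl. Probab.* 5 (1995), 613–636.
8. T. M. Liggett, Improved upper bounds for the contact process critical value, *Ann. Probab.* 23 (1995), 697–723.
9. T. M. Liggett, *Stochastic Interacting Systems: Contact, Voter and Exclusion Processes*, Springer, 1999.
10. M. M. de Oliveira, R. V. dos Santos and R. Dickman, Symbiotic two-species contact process, *Phys. Rev. E* 86 (2012), 011121; arXiv:1205.5974.
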